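# Optimal Priors for α-NML Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The α-NML predictors of Bondaschi and Gastpar depend on an order $\alpha\ge1$ and a prior. For memoryless sources on $m$ letters and Jeffreys' prior, their worst-case regret exceeds the minimax value by $\frac{m-1}{2\alpha}\log2+o(1)$. We determine how much of this excess a better prior can remove. (1) If the prior may depend on the length $n$, an explicit choice makes the excess exactly zero, for all $\alpha$, $m$ and $n$. (2) If the prior is fixed, the excess can tend to zero if and only if $\alpha>1$. We find its optimal order for every $\alpha$ and $m$, including logarithmic factors. For binary sources the optimal exponent is $\min\{\frac{\alpha-1}{2\alpha},\frac{\sqrt{17}-1}{8}\}$. The same predictor is minimax to the same accuracy under all Rényi regrets simultaneously.

**Index Terms.** Universal prediction, Normalized Maximum Likelihood, Rényi divergence, Jeffreys' prior, minimax regret.

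## I. Introduction

A universal predictor assigns probabilities to a sequence without knowing which source in a given class produced it. Under logarithmic loss, a predictor for sequences of length $n$ is a distribution $q$ on $\mathcal X^n$. We consider discrete memoryless sources (DMS) on $\mathcal X=\{1,\dots,m\}$, $m\ge2$. Thus $p_\theta(x^n)=\prod_i\theta_i^{k_i}$, where $\theta$ lies in the probability simplex $\Theta$ and $k_i$ counts the occurrences of $i$ in $x^n$.

For $\beta\in[1,\infty]$, the *β-regret* and its minimax value are
$$R_\beta(q)=\sup_{\theta\in\Theta}D_\beta(p_\theta\|q),\qquad R^*_\beta=\min_qR_\beta(q).$$
Here $D_\beta(p\|q)=\frac1{\beta-1}\log\sum p^\beta q^{1-\beta}$ is the Rényi divergence, extended by continuity. The orders $\beta=1$ and $\beta=\infty$ give the average and the worst-case regret. The latter is minimized by the Normalized Maximum Likelihood (NML) predictor [2]:
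$$\hat p_{\rm NML}(x^n)=\frac{\max_\theta p_\theta(x^n)}{S_n},\qquad S_n=\sum_{x^n}\max_\theta p_\theta(x^n),\qquad R_\infty^*=\log S_n .$$

For $1\le\alpha<\infty$ and a probability measure $w$ on $\Theta$, Bondaschi and Gastpar [1] defined the α-NML predictor
$$\hat p_{\alpha,w}(x^n)\propto\Big\{\int p_\theta^\alpha(x^n)\,w(d\theta)\Big\}^{1/\alpha}.$$
They proved that it minimizes $R_\alpha$ when $w$ maximizes Sibson's mutual information of order $\alpha$ [1, Thm. 1]. That prior is not explicit, it varies with $n$, and the guarantee concerns only $\beta=\alpha$. They also studied the excess worst-case regret
$$G_n(\alpha,w)=R_\infty(\hat p_{\alpha,w})-R^*_\infty .$$
For Jeffreys' prior, [1, Thm. 5] gives
$$G_n(\alpha,w)=\frac{m-1}{2\alpha}\log2+o(1).\tag{1}$$
They suggested that other priors may do better. This paper determines how much better.

### A. Contributions

Theorem 1 gives an explicit prior, depending on $\alpha n$, for which the excess is exactly zero.

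The main results concern priors that, as in (1), do not depend on $n$. Put
$$\gamma=\frac{\sqrt{17}-1}{8},\qquad \alpha_2=\frac{5+\sqrt{17}}2,\qquad\alpha_m=\frac{m-1}{m-2}\quad(m\ge3),$$
and define $\varepsilon_n=\varepsilon_n(\alpha,m)$ for $n\ge2$ by the following table.

| | $1\le\alpha<\alpha_m$ | $\alpha=\alpha_m$ | $\alpha>\alpha_m$ |
|---|---|---|---|
| $m=2$ | $n^{-(\alpha-1)/(2\alpha)}$ | $n^{-\gamma}(\log n)^{2\gamma}$ | $n^{-\gamma}$ |
| $m=3$ | $n^{-(\alpha-1)/\alpha}$ | $n^{-1/2}(\log n)^2$ | $n^{-1/2}\log n$ |
| $m\ge4$ | $n^{-(m-1)(\alpha-1)/(2\alpha)}$ | $n^{-1/2}\log n$ | $n^{-1/2}$ |

Theorem 3 constructs a fixed prior $w$ with
$$\sup_{1\le\beta\le\infty}\big[R_\beta(\hat p_{\alpha,w})-R^*_\beta\big]=O(\varepsilon_n).$$
Theorem 4 shows that no fixed prior achieves $o(\varepsilon_n)$, even for $\beta=\infty$ alone. Along the way, Theorem 2 evaluates $R_\beta^*$ up to $O(n^{-1/2})$, uniformly in $\beta$.

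### B. Related work

The idea of repairing Jeffreys' prior with extra mass near the boundary is due to Xie and Barron [3], [4], whose priors vary with $n$. Takeuchi and Barron [5] treat more general families. Watanabe and Roos [6] proved that no horizon-independent strategy is asymptotically minimax for DMS in worst-case regret. In particular, $G_n(1,w)\not\to0$ for every fixed $w$. This does not conflict with Theorem 3, because for $\alpha>1$ the distributions $\hat p_{\alpha,w}$ need not be the marginals of one process.

Yagli, Altuğ and Verdú [7] found $R^*_\beta$ up to $o(1)$ for each fixed $1<\beta<\infty$. The value $R_1^*$ is the capacity of the multinomial channel, for which [8], [9] give recent bounds. We claim no priority for Theorem 2 at that single order.

Barron, Roos and Watanabe [10] represented NML as a mixture with *signed* weights, and found nonnegative weights numerically for binary sources. Theorem 1 with $\alpha=1$ shows that nonnegative weights exist for all $m$ and $n$. The identity behind it is known in another form: Letac [11] expresses the dual of the multinomial family through the Landau distribution. Our contribution there is the application to prediction.

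### C. Overview

Section II gives the exactly optimal prior. Section III collects basic estimates and evaluates the minimax β-regret. Section IV treats fixed priors. The longer proofs are in the appendices.

### D. Notation

Logarithms are natural, $0^0=1$, and $d=m-1$. We use $\theta_1,\dots,\theta_d$ as coordinates on $\Theta$. The type of $x^n$ is $\tau=k/n$, and $\mathcal T_n$ is the set of types. The law of $\tau$ under $\hat p_{\rm NML}$ is $\pi_n$, with expectation $\mathbb E_n$. We write $D(\tau\|\theta)$ for relative entropy, and set
$$J(d\theta)=\prod_{i=1}^m\theta_i^{-1/2}\,d\theta,\qquad B(\tau)=\sum_{i=1}^m\frac1{k_i+1},\qquad\omega(y)=\min\{y,y^{1/\alpha}\}.$$
The function $\omega$ is subadditive, and $(1+y)^{1/\alpha}-1\asymp\omega(y)$ for $y\ge0$. Unless stated otherwise, the positive constants $c,C$ and those in $O,\lesssim,\asymp$ may depend on $m$, $\alpha$ and a fixed prior, but not on $n$.

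## II. Exactly minimax α-NML

Let $E$ be a standard exponential variable, let $U$ be independent and uniform on $(0,\pi)$, and put
$$Y=E\,V(U),\qquad V(u)=\frac{\sin u}{u}\,e^{u\cot u}.$$
Take independent copies $Y_1,\dots,Y_m$ of $Y$, with sum $T$. For $t>0$, define the prior
$$w_t(F)=\frac{\mathbb E\big[T^t\,\mathbf 1\{(Y_1,\dots,Y_m)/T\in F\}\big]}{\mathbb E\,T^t}.\tag{2}$$

**Theorem 1.** *For all $m\ge2$, $n\ge1$ and $\alpha\ge1$, the α-NML with prior $w_{\alpha n}$ equals $\hat p_{\rm NML}$. Hence $G_n(\alpha,w_{\alpha n})=0$. Moreover, if $\beta\ge1$ and $\alpha/\beta$ is a positive integer, then some α-NML minimizes $R_\beta$ exactly.*

*Proof.* For $s>0$, Hankel's formula gives
$$\frac{s^s}{\Gamma(s+1)}=\frac1{2\pi i}\int e^{s\zeta}\zeta^{-s}\,\frac{d\zeta}\zeta$$
along the contour $\zeta=u\cot u+iu=(u/\sin u)e^{iu}$, $-\pi<u<\pi$. On it, $e^{s\zeta}\zeta^{-s}=V(u)^s$ and $d\zeta/\zeta=(1/u-\cot u+i)\,du$. The odd part cancels, leaving the Nuttall–Bouwkamp integral [12], $\mathbb E\,V(U)^s=s^s/\Gamma(s+1)$.

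Thus $\mathbb E\,Y^s=s^s$ for all $s\ge0$, and (2) is well defined. With $t=\alpha n$,
$$\mathbb E[T^t]\int p_\theta^\alpha(x^n)\,w_t(d\theta)=\mathbb E\prod_iY_i^{\alpha k_i}.\tag{3}$$
The right side is $\prod_i(\alpha k_i)^{\alpha k_i}=t^t\max_\theta p_\theta^\alpha(x^n)$. This proves the first claim.

Now let $\alpha=j\beta$. Sibson's information of order $\beta$ is weakly continuous in the prior, so it has a maximizer $w^*$. Draw $\theta^{(1)},\dots,\theta^{(j)}$ independently from $w^*$, and use $Y_i=(\theta_i^{(1)}\cdots\theta_i^{(j)})^{1/j}$ in (2). The event $T=0$ receives no weight. Identity (3) still holds, and its right side is now $(\int p_\theta^\beta(x^n)\,dw^*)^j$. The resulting α-NML is $\hat p_{\beta,w^*}$, which minimizes $R_\beta$ by [1, Thm. 1]. ∎

## III. Minimax β-regret for DMS

### A. α-NML as a reweighting of NML

Rescaling the prior does not change the predictor, so we allow any finite nonzero measure $W$. Define
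$$K_n(\tau,\theta)=\Big(\frac{\alpha n}{2\pi}\Big)^{d/2}e^{-\alpha nD(\tau\|\theta)},\qquad g_n^W(\tau)=\int K_n(\tau,\theta)\,W(d\theta).$$
When $W$ is understood, write $g_n=g_n^W$ and $a_n=\min_{\mathcal T_n}g_n$. Since $p_\theta(x^n)=p_\tau(x^n)e^{-nD(\tau\|\theta)}$,
$$\hat p_{\alpha,W}=\hat p_{\rm NML}\,\frac{g_n^{1/\alpha}}{\mathbb E_ng_n^{1/\alpha}},\qquad e^{G_n}=\mathbb E_n(g_n/a_n)^{1/\alpha},\tag{4}$$
with $G_n=\infty$ if $a_n=0$.

**Lemma 1.**

(a) *$S_n\asymp n^{d/2}$ and $\mathbb E_nB\lesssim n^{-1/2}$. If $k_m\ge n/m$, then $\pi_n(\tau)\asymp n^{-d/2}\prod_{i\le d}(k_i+1)^{-1/2}$.*

(b) *Uniformly in $\theta$, $\mathbb E_nK_n(\cdot,\theta)\asymp1$ and $\mathbb E_nK_n(\cdot,\theta)^{1/\alpha}\asymp n^{d/(2\alpha)-d/2}$.*

(c) *We have $g_n^J(\tau)=\kappa(\alpha n)\prod_i\rho(\alpha k_i)$, where*
$$\rho(s)=\frac{\Gamma(s+\frac12)\,e^s}{\sqrt{2\pi}\,s^s},\qquad\kappa(s)=\frac{\sqrt{2\pi}\,s^{s+d/2}e^{-s}}{\Gamma(s+\frac m2)}.$$
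*Here $-\log\rho(s)\asymp1/(s+1)$ for $s\ge0$. For $s\ge1$, $\log\kappa(s)=O(1/s)$, and the derivatives of $\log\rho$ and $\log\kappa$ are $O(s^{-2})$. In particular, $|\log g_n^J|\lesssim B$ and $g_n^J\le1+C/n$.*

*Proof.* (a) Stirling's formula gives $S_n\pi_n(\tau)\asymp\sqrt n\prod_{i\le m}(k_i+1)^{-1/2}$. Some count is at least $n/m$, and by symmetry we may take it to be $k_m$. Now sum over $k_1,\dots,k_d$.

(b) For $s\ge1$ we have $S_n\mathbb E_ne^{-snD(\tau\|\theta)}=\mathbb E_{p_\theta}e^{-(s-1)nD(\tau\|\theta)}$. Since $D\le\chi^2$, we also have $\mathbb E_{p_\theta}[nD(\tau\|\theta)]\le d$. By Jensen's inequality, the first expression lies in $[e^{-(s-1)d},1]$. Take $s=\alpha$ and $s=1$.

(c) The formula is the Dirichlet integral. The estimates follow from Stirling's series for $\log\Gamma$ and for its derivative $\psi$. For the sign of $\log\rho$, note that $\rho(\infty)=1$ and that $(\log\rho)'(s)=\psi(s+\frac12)-\log s$ is positive and asymptotic to $1/(24s^2)$. ∎

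### B. A bound for all orders

The next lemma shows that one pointwise inequality controls every β-regret. We read $\frac{\log\beta}{\beta-1}$ as $1$ at $\beta=1$ and as $0$ at $\beta=\infty$.

**Lemma 2.** *There is an absolute constant $A>0$ with the following property. If $q\ge\hat p_{\rm NML}\,e^{AB-\delta}$ on $\mathcal X^n$, then for all $\beta\in[1,\infty]$,*
$$R_\beta(q)\le\log S_n-\frac d2\,\frac{\log\beta}{\beta-1}+\delta .$$

The proof is in Appendix A.

**Theorem 2.** *Uniformly in $\beta\in[1,\infty]$, with a constant depending only on $m$,*
$$R_\beta^*=\log S_n-\frac d2\,\frac{\log\beta}{\beta-1}+O(n^{-1/2}).$$

*Proof.* For the upper bound, apply Lemma 2 to $q\propto\hat p_{\rm NML}e^{AB}$. Since $B\le m$, we have $\delta=\log\mathbb E_ne^{AB}\lesssim\mathbb E_nB\lesssim n^{-1/2}$.

For the lower bound, let $Z=J(\Theta)$. The minimax β-regret is at least Sibson's information under any prior [7, Thm. 1], so
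$$R^*_\beta\ge I_\beta=\frac\beta{\beta-1}\log\sum_{x^n}\Big\{\frac1Z\int p_\theta^\beta(x^n)\,dJ\Big\}^{1/\beta}.$$
This also holds in the limit $\beta=1$, where it is the classical redundancy-capacity bound.

Put $\xi_\beta=\log\kappa(\beta n)+\sum_i\log\rho(\beta k_i)$ and $F(\beta)=\beta\log\mathbb E_ne^{\xi_\beta/\beta}$. By Lemma 1(c),
$$(\beta-1)I_\beta=\beta\log S_n-\log Z-\frac d2\log\frac{\beta n}{2\pi}+F(\beta).$$
Both sides vanish at $\beta=1$. Subtracting that case gives
$$I_\beta=\log S_n-\frac d2\,\frac{\log\beta}{\beta-1}+\frac{F(\beta)-F(1)}{\beta-1}.$$
Lemma 1(c) also gives $|\xi_\beta|+|\partial_\beta\xi_\beta|\lesssim B\le m$, uniformly in $\beta\ge1$. Therefore
$$F'(\beta)=\log\mathbb E_ne^{\xi_\beta/\beta}+\frac{\mathbb E_n[(\partial_\beta\xi_\beta-\xi_\beta/\beta)e^{\xi_\beta/\beta}]}{\mathbb E_ne^{\xi_\beta/\beta}}=O(\mathbb E_nB)=O(n^{-1/2}).$$
This proves the lower bound for finite $\beta$. At $\beta=\infty$ the formula is exact. ∎

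## IV. α-NML with a fixed prior

### A. Construction

By (4), a good prior makes $g_n$ almost constant. Jeffreys' prior falls short of this by an amount of order $B(\tau)$, which matters near the boundary. A fixed prior must repair the shortfall at all lengths at once, and mass added for one length remains present at every later length.

We make the repair with point masses. By Lemma 1(b), an atom of mass $\mu$ increases the normalizer in (4) by at most $Cn^{-d/2}\omega(\mu n^{d/2})$. For $\alpha>1$, this tends to zero as $n$ grows.

For $j\ge1$, let $L_j=\varepsilon_{4^j}^{-1/2}$ and
$$\mathcal Z_j=\{z\in\mathbb Z_{\ge1}^m:\ 2^j\le|z|\le2^j+\sqrt m,\ \ \min_iz_i\le L_j\},$$
where $|z|$ is the Euclidean norm. Let $\sigma$ be the measure that, for each $j\ge1$ and $z\in\mathcal Z_j$, places
$$\text{mass }\ 2^{-jd}(\min_iz_i)^{-2}\quad\text{at}\quad\theta(z)=(z_1^2,\dots,z_m^2)/|z|^2.$$

**Theorem 3.** *Let $m\ge2$ and $\alpha\ge1$. The measure $\sigma$ is finite. If $M=M(\alpha,m)$ is large enough, then the prior $w\propto J+M\sigma$ satisfies*
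$$\sup_{1\le\beta\le\infty}\big[R_\beta(\hat p_{\alpha,w})-R^*_\beta\big]\lesssim\varepsilon_n\qquad(n\ge2).$$
*In particular, $G_n(\alpha,w)=O(\varepsilon_n)$.*

The proof is in Appendix B.

### B. Optimality of the rate

**Theorem 4.** *For every $m\ge2$, every $\alpha\ge1$ and every probability measure $w$ on $\Theta$,*
$$\limsup_{n\to\infty}\frac{G_n(\alpha,w)}{\varepsilon_n}>0 .$$
*If $\alpha<\alpha_m$, the lower limit is positive as well.*

The proof is in Appendix C. It assumes no regularity of $w$.

The following informal count explains the value of $\gamma$. For $m=2$, an excess of $n^{-\eta}$ requires the repair to extend to counts $k_1\approx n^\eta$. There it uses about $n^{\eta/2}$ atoms of mass $n^{-1/2-\eta}$. Their cost does not start to decay until length $N=n^{1+2\eta}$. Hence we need $n^{-(1+\eta)/2}\lesssim N^{-\eta}$, that is, $4\eta^2+\eta\le1$, or $\eta\le\gamma$.

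## V. Conclusion

For memoryless sources, the constant loss in (1) can be removed by the choice of prior. A length-dependent prior removes it exactly. A fixed prior removes it asymptotically precisely when $\alpha>1$, at the optimal rate $\varepsilon_n$, and does so for all Rényi regrets at once. We leave open for which finite $\beta$, besides those in Theorem 1, the α-NML class contains the exact minimizer of $R_\beta$ at every length.

## Appendix A: Proof of Lemma 2

All constants in this appendix are absolute. Let $k\sim\mathrm{Bin}(N,t)$, with $N\ge0$, and put $\mu=Nt$ and
$$X(x)=x\log\frac x\mu+(N-x)\log\frac{N-x}{N-\mu},\qquad X=X(k).$$
We first show that, for some $A_0$ and all $\lambda\ge0$,
$$\mathbb E\exp\Big\{-\lambda\Big(X+\frac{A_0}{k+1}+\frac{A_0}{N-k+1}\Big)\Big\}\le(1+\lambda)^{-1/2}.\tag{5}$$
By symmetry, assume $t\le\frac12$. Write $\beta=1+\lambda$.

*Step 1: a Laplace estimate.* For $\mu$ above a large constant $\mu_0$, $1\le\beta\le\mu$ and $j\in\{0,1\}$, we claim
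$$\mathbb E[(\beta X)^je^{-\lambda X}]=2^{-j}\beta^{-1/2}\big(1+O(\beta/\mu)\big).\tag{6}$$
On $I=[\mu/2,3\mu/2]$ we have $X''=\frac1x+\frac1{N-x}\asymp\mu^{-1}$, $X'''=O(\mu^{-2})$ and $X''''=O(\mu^{-3})$. Also $X(\mu)=X'(\mu)=0$.

Outside $I$, convexity gives $X(x)\ge c|x-\mu|$. Since $\Pr(k=x)\le e^{-X(x)}$, these values contribute $O(e^{-c\beta\mu})$. By Stirling's formula, an integer $x\in I$ contributes $f(x)(1+O(1/\mu))$, where
$$f=\sqrt{X''/(2\pi)}\,(\beta X)^je^{-\beta X}.$$
The derivative bounds give $|f''(x)|\lesssim\beta\mu^{-3/2}e^{-c\beta(x-\mu)^2/\mu}$. By the trapezoidal rule, the sum of $f$ over $I\cap\mathbb Z$ therefore differs from $\int_If$ by $O(\beta^{1/2}/\mu)$.

In the integral, substitute $y=\operatorname{sgn}(x-\mu)\sqrt{2X(x)}$. Taylor expansion gives $\sqrt{X''}\,dx=(1+by+O(y^2/\mu))\,dy$, where $b=O(\mu^{-1/2})$ does not depend on $y$. The range of $y$ contains $[-c\sqrt\mu,c\sqrt\mu]$, so the odd term is exponentially small. The remaining Gaussian integral is $2^{-j}\beta^{-1/2}(1+O(1/\mu))$. This proves (6).

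*Step 2: integration in $\lambda$.* Put $\eta=1/(\mu+1)$. For some $C_0$, and for all $\mu\ge0$ and $\lambda\ge0$,
$$-\frac{\partial}{\partial\lambda}\log\mathbb Ee^{-\lambda X}\ge\frac1{2\beta}-C_0\eta .$$
In the range of Step 1, this follows by dividing the two cases of (6). Outside that range, the left side is nonnegative and the right side is nonpositive for large $C_0$. Integrating,
$$\log\mathbb Ee^{-\lambda X}\le-\tfrac12\log(1+\lambda)+C_0\eta\lambda .\tag{7}$$

*Step 3: absorbing the error.* We have $X\ge(\sqrt k-\sqrt\mu)^2$. So $X<C_0+1$ implies $k+1\le(2C_0+3)(\mu+1)$. With $A_0=(C_0+1)(2C_0+3)$, it follows in all cases that
$$X+\frac{A_0}{k+1}\ge(1-\eta)X+(C_0+1)\eta .$$
Apply (7) with $(1-\eta)\lambda$ in place of $\lambda$, and use $\log(1+\lambda)-\log(1+\lambda-\eta\lambda)\le\eta\lambda$. This gives (5).

*Step 4: general alphabets.* Under $p_\theta$, given $k_1,\dots,k_{i-1}$, the count $k_i$ is binomial with $N_i=n-k_1-\dots-k_{i-1}$ trials. By the chain rule, $nD(\tau\|\theta)=\sum_{i\le d}X_i$, where $X_i$ is the variable $X$ of this binomial law. Since $N_i-k_i\ge k_{i+1}$, the $2d$ fractions arising from (5) sum to at most $2A_0B$. Applying (5) conditionally for $i=d,\dots,1$, with $A=2A_0$, gives
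$$\mathbb E_{p_\theta}e^{-\lambda(nD(\tau\|\theta)+AB)}\le\beta^{-d/2}.$$
The hypothesis says that $p_\theta/q\le S_ne^{\delta}e^{-nD(\tau\|\theta)-AB}$. The bound on $D_\beta(p_\theta\|q)$ follows for $1<\beta<\infty$, and at the endpoints by continuity. ∎

## Appendix B: Proof of Theorem 3

For each $l$, there are $O(2^{j(d-1)})$ vectors $z\in\mathcal Z_j$ with $\min_iz_i=l$. Indeed, one coordinate equals $l$, and a largest coordinate has $O(1)$ possible values once the others are fixed. Hence $\sigma(\Theta)\lesssim\sum_{j,l}2^{-j}l^{-2}<\infty$.

Let $W=J+M\sigma$. We prove
$$g_n^{1/\alpha}\ge e^{AB-C\varepsilon_n},\qquad\mathbb E_ng_n^{1/\alpha}\le1+C\varepsilon_n.\tag{8}$$
Since $n^{-1/2}\lesssim\varepsilon_n$, the theorem then follows from (4), Lemma 2 and Theorem 2.

*The pointwise bound.* Let $4^{j-1}<n\le4^j$ and $\tau\in\mathcal T_n$. Put $z_i=\lfloor2^j\sqrt{\tau_i}\rfloor+1$ and $y_i=z_i^2/4^j$. Then $2^j\le|z|\le2^j+\sqrt m$. Also $z_i^2\le(2\sqrt{k_i}+1)^2\le5(k_i+1)$, so $(\min_iz_i)^{-2}\ge B/(5m)$. Using $\log x\le x-1$,
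$$D(\tau\|\theta(z))=\sum_i\tau_i\log\frac{\tau_i}{y_i}+\log\sum_iy_i\le\sum_i\frac{(y_i-\tau_i)^2}{y_i}\le\frac{4m}{4^j}.$$

If $z\in\mathcal Z_j$, its atom alone gives $g_n^\sigma(\tau)\ge cB$. Thus $g_n\ge1+(cM-C)B\ge e^{\alpha AB}$ for large $M$, because $B\le m$.

If $z\notin\mathcal Z_j$, then $B\le5mL_j^{-2}\lesssim\varepsilon_n$, and the bound $g_n\ge g_n^J\ge e^{-CB}$ suffices.

*The normalizer.* For $x\ge1$ we have $(x+y)^{1/\alpha}\le x^{1/\alpha}+\omega(y)$. By Lemma 1(b), $\mathbb E_n\omega(\mu K_n(\cdot,\theta))\lesssim n^{-d/2}\omega(\mu n^{d/2})$. Put $r_j=\sqrt n/2^j$. Subadditivity of $\omega$ gives
$$\mathbb E_ng_n^{1/\alpha}\le1+\frac Cn+C\sum_j\Lambda_j,\qquad\Lambda_j=n^{-1/2}r_j^{1-d}\sum_{1\le l\le L_j}\omega(r_j^d/l^2).$$
Since $\Lambda_j\lesssim n^{-1/2}r_j$, the terms with $r_j<1$ sum to $O(n^{-1/2})$. There are $O(\log n)$ other terms. To bound them, we use $\omega(y)\le y^s$ for $s\in[1/\alpha,1]$. Write $s_*=1/\alpha_m$.

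*Case $m\ge3$.* Here $s_*=1-1/d$. For $s>\frac12$ we have $\Lambda_j\lesssim n^{-1/2}r_j^{d(s-s_*)}$.

- If $\alpha<\alpha_m$, take $s=1/\alpha$. The sum is $O(n^{-d(\alpha-1)/(2\alpha)})$.
- If $m\ge4$ and $\alpha=\alpha_m$, take $s=s_*$. The sum is $O(n^{-1/2}\log n)$.
- If $m\ge4$ and $\alpha>\alpha_m$, take $s$ slightly below $s_*$. The sum is $O(n^{-1/2})$.
- If $m=3$ and $\alpha\ge2$, split the sum over $l$ at $r_j$. This gives $\Lambda_j\lesssim n^{-1/2}$ for $\alpha>2$, and $\Lambda_j\lesssim n^{-1/2}\log(2r_j)$ for $\alpha=2$. In both cases the sum is $O(\varepsilon_n)$.

*Case $m=2$.* From $4\gamma^2+\gamma=1$ we get
$$s_*=1-2\gamma=\gamma(1-2s_*)=\frac{\gamma}{1+2\gamma}<\frac14 .\tag{9}$$
We have $\Lambda_j\le n^{(s-1)/2}2^{-js}\sum_{l\le L_j}l^{-2s}$, and always $L_j\lesssim2^{\gamma j}$.

- If $\alpha<\alpha_2$, take $s=1/\alpha>s_*$. The inner sum is $O(L_j^{1-2s_*})=O(2^{js_*})$, so $\sum_j\Lambda_j\lesssim n^{(s-1)/2}=\varepsilon_n$.
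- If $\alpha=\alpha_2$, then $L_j\asymp(2^j/j)^\gamma$. Taking $s=s_*$ gives $\Lambda_j\lesssim n^{-\gamma}j^{-s_*}$. The sum over $j\lesssim\log n$ is $O(n^{-\gamma}(\log n)^{2\gamma})$.
- If $\alpha>\alpha_2$, put $y_j=\sqrt n\,2^{-j(1+2\gamma)}$. For $s<\frac12$, (9) gives $\Lambda_j\lesssim n^{-\gamma}y_j^{s-s_*}$. Take $s=1/\alpha$ when $y_j\ge1$, and $s=\frac14$ otherwise. The two geometric series sum to $O(n^{-\gamma})$.

This proves (8). ∎

## Appendix C: Proof of Theorem 4

Let $W=w$. Step 1 settles the range $\alpha<\alpha_m$. Steps 2 and 3 show that a prior with small excess must dominate a positive multiple of $J$. Steps 4 and 5 bound the cost of the remaining part from below.

### Step 1: a bound valid for every α

Let $\nu(\theta)=\sqrt{\theta_1\cdots\theta_m}$, so that $\nu\,dJ=d\theta$. Let $f$ be Lipschitz and supported in a fixed compact subset $\mathcal U$ of the interior of $\Theta$. Then, uniformly in $\theta\in\Theta$,
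$$n^{-d}\sum_{\tau\in\mathcal T_n}f(\tau)K_n(\tau,\theta)=f(\theta)\nu(\theta)+O_{\mathcal U}\big(n^{-1/2}(\|f\|_\infty+\operatorname{Lip}f)\big).\tag{10}$$

To see this, note that Pinsker's inequality gives
$$K_n(\tau,\theta)\lesssim n^{d/2}e^{-cn|\tau-\theta|^2}.\tag{11}$$
So we may replace $f(\tau)$ by $f(\theta)$ within the stated error, and then assume $\theta\in\mathcal U$. There,
$$D(\tau\|\theta)=\tfrac12\sum_i(\tau_i-\theta_i)^2/\theta_i+O(|\tau-\theta|^3).$$
Keeping only the quadratic term changes $K_n$ by $O(n^{d/2+1}|\tau-\theta|^3e^{-cn|\tau-\theta|^2})$, whose normalized sum is $O(n^{-1/2})$. What remains is a Riemann sum, of mesh $1/n$, for a Gaussian of width $\asymp n^{-1/2}$ and integral $\nu(\theta)$. This proves (10).

Let $a=\limsup a_n$. Integrating (10) against $W$ gives $a\int f\,d\theta\le\int f\nu\,dW$ for all such $f\ge0$. Hence $a<\infty$, and $W'=W-aJ$ is a nonnegative measure.

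Moreover $W'\ne0$. Otherwise $W=aJ$ with $a>0$. But $g_n^J\to\rho(0)^d=2^{-d/2}$ at a vertex of $\Theta$, which would give $a\le2^{-d/2}a$.

By Lemma 1, $\mathbb E_ng_n\ge a-o(1)+cW'(\Theta)$. So $\mathbb E_ng_n-a_n\gtrsim1$ for large $n$. Since $a_n\lesssim1$ and $\max g_n\lesssim n^{d/2}$, (4) and the mean value theorem give
$$e^{G_n}-1\ge\frac{(\mathbb E_ng_n-a_n)(\max g_n)^{1/\alpha-1}}{\alpha\,a_n^{1/\alpha}}\gtrsim n^{-d(\alpha-1)/(2\alpha)}.$$
This proves the theorem for $\alpha<\alpha_m$.

From now on let $\alpha\ge\alpha_m$. We may assume that $G_n\le\varepsilon_n$ for all large $n$, since otherwise there is nothing to prove. By (4),
$$\mathbb E_n\,\omega(g_n/a_n-1)\lesssim G_n\le\varepsilon_n.\tag{12}$$

### Step 2: cells

For $z\in\mathbb Z_{\ge0}^d$ with $(z_i+1)^2\le n/m$ for all $i$, define the *cell of level $n$*
$$Q_z=\{\theta\in\Theta:\ z_i^2\le n\theta_i<(z_i+1)^2\ \text{ for } i\le d\}.$$
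The cells are disjoint. For large $n$ they cover $\{\theta:\theta_i\le\frac1{2m}\text{ for }i\le d\}$.

A cell contains $\prod_i(2z_i+1)$ types. If $\tau\in Q_z\cap\mathcal T_n$ and $\theta\in Q_z$, then $D(\tau\|\theta)\le\sum_i(\tau_i-\theta_i)^2/\theta_i\lesssim1/n$. Here we used that $\theta_m\ge1/m$, and that $z_i=0$ forces $\tau_i=0$. Together with Lemma 1(a), this shows that for every finite measure $P$,
$$\pi_n(Q_z)\asymp n^{-d/2},\qquad g_n^P\gtrsim n^{d/2}P(Q_z)\ \text{ on }Q_z\cap\mathcal T_n.\tag{13}$$

### Step 3: convergence of $a_n$

Put $\delta_n=\varepsilon_n^{1/d}$. We claim that $a>0$ and $|a_n-a|\lesssim\delta_n$.

Let $n$ be large, let $n\le n'\le2n$, and let $s$ stand for either $n$ or $n'$. Call a cell $Q$ of level $s$ *overloaded* if $W(Q)>C_1a_ss^{-d/2}$. By (13), we can choose $C_1$ so that $g_s\ge2a_s$ on such a cell. By (12) and (13), there are then $O(n^{d/2}\varepsilon_n)$ overloaded cells.

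Let $h=b\,n^{-1/2}/\delta_n$, where $b>0$ is a small constant. Then $h\to0$, while $h\sqrt n$ grows at least like a positive power of $n$. The box
$$\mathcal U=\{\theta:\tfrac1{4m}\le\theta_i\le\tfrac1{2m}\text{ for }i\le d\}$$
contains at least $ch^{-d}=c\,b^{-d}n^{d/2}\varepsilon_n$ disjoint balls of radius $2h$. Cells meeting $\mathcal U$ have sides $\asymp n^{-1/2}$, so each meets $O(1)$ of these balls. If $b$ is small, at least half of the balls therefore meet no overloaded cell of either level.

On $\mathcal U$ we have $\pi_s(\tau)\asymp s^{-d}$. By (12) and averaging, one of these good balls, $\mathcal B$, satisfies for both values of $s$
$$s^{-d}\sum_{\tau\in\mathcal T_s\cap\mathcal B}\omega(g_s(\tau)/a_s-1)\lesssim h^d\varepsilon_n.\tag{14}$$
Let $\theta^\circ$ be its center and put $f(\theta)=(1-|\theta-\theta^\circ|/h)_+$. Then $\int f\,d\theta\asymp h^d$.

By (11), the mass outside $\mathcal B$ contributes $O(n^{d/2}e^{-cnh^2})$ to $g_s$ on the support of $f$. This is smaller than $a_s$ times any fixed power of $n$, because
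$$a_s^{1/\alpha}=e^{-G_s}\,\mathbb E_sg_s^{1/\alpha}\gtrsim(\mathbb E_sg_s)(\max g_s)^{1/\alpha-1}\gtrsim n^{-d/2}.$$
No cell meeting $\mathcal B$ is overloaded, so $W(\mathcal B)\lesssim a_sh^d$. Summing (11) over these cells also gives $g_s\lesssim a_s$ on the support of $f$. On that support, therefore, $\omega(g_s/a_s-1)\asymp g_s/a_s-1$.

We now evaluate $s^{-d}\sum_\tau f(\tau)g_s(\tau)$ in two ways. By (14) and a Riemann sum, it equals
$$a_s\Big(\int f\,d\theta+O(h^d\delta_n)\Big).$$
By (10), integrated over $\mathcal B$, and since $n^{-1/2}\operatorname{Lip}f=\delta_n/b$, it equals
$$\int f\nu\,dW+O(a_sh^d\delta_n).$$
Hence $\int f\nu\,dW\big/\int f\,d\theta=a_s(1+O(\delta_n))$ for both values of $s$, and so $a_{n'}/a_n=1+O(\delta_n)$. Since $\sum_{i\ge0}\delta_{2^in}\lesssim\delta_n$, the sequence $\log a_n$ converges to a finite limit at rate $O(\delta_n)$. This proves the claim.

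After rescaling $W$, we have
$$W=J+W',\qquad W'\ge0,\qquad a_n=1+O(\delta_n).\tag{15}$$

### Step 4: the mass required by shorter lengths

Let $N$ be a large power of $4$. For the cells $Q_z$ of level $N$, put $x_z=N^{d/2}W'(Q_z)$. Call $z$ *heavy* if
$$x_z\ge C_2\Big(\delta_N+\sum_{i\le d}(z_i+1)^{-2}\Big).$$
By (13), (15) and $g_N^J\ge1-CB$, we can choose $C_2$ so that $g_N/a_N-1\gtrsim x_z$ on every heavy cell. Then (12) and (13) give
$$\sum_{z\ \rm heavy}\omega(x_z)\lesssim N^{d/2}G_N.\tag{16}$$

Let $r_0$ be a large constant. A pair $(r,l)$ from $\{1,2,4,\dots\}$ is *admissible* if, with $n=N/r^2$,
$$r\ge r_0,\qquad n\ge N^{1/4},\qquad l^2\le r^d,\qquad l^2\delta_n\le1/r_0 .$$
Fix such a pair. Consider the vectors $v\in\mathbb Z^d$ with $l\le v_1<2l$ and $\sqrt{n/(8m)}\le v_i\le\sqrt{n/(4m)}$ for $2\le i\le d$. There are $\asymp l\,n^{(d-1)/2}$ of them. Each defines a type $\tau\in\mathcal T_n$ through $k_i=v_i^2$ for $i\le d$. Since $l^2\lesssim\sqrt n$, for large $N$ we have $v_i\ge l$ and $\tau_i\le\frac1{4m}$ for all $i\le d$.

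By Lemma 1(c) and (15),
$$g_n^{W'}(\tau)\ge a_n-g_n^J(\tau)\ge c\,l^{-2}-C\delta_n.\tag{17}$$
For an upper bound, use $D(\tau\|\theta)\ge\sum_i(\sqrt{\tau_i}-\sqrt{\theta_i})^2$. On $Q_z$ this gives $nD\ge\frac12|v-z/r|^2-d$, and outside all cells it gives $D\ge c$. Therefore
$$g_n^{W'}(\tau)\lesssim r^{-d}\sum_zx_z\,e^{-|v-z/r|^2/2}+n^{d/2}e^{-cn}.\tag{18}$$

Splitting the following sum at $z_i=rv_i/2$ shows that
$$r^{-1}\sum_{z_i\ge0}(z_i+1)^{-2}e^{-(v_i-z_i/r)^2/2}\lesssim(rv_i)^{-2}+r^{-1}e^{-v_i^2/8}\lesssim\frac1{rl^2}.$$
So the cells that are not heavy, together with the last term of (18), contribute $O(\delta_n+1/(rl^2))=O(1/(r_0l^2))$. The implied constant does not depend on $r_0$. Fix $r_0$ large and put $H=r^d/l^2\ge1$. Then (17) and (18) give
$$\sum_{z\ \rm heavy}\frac{x_z}H\,e^{-|v-z/r|^2/2}\gtrsim1.\tag{19}$$

### Step 5: summing over scales

Let $\tilde\omega(y)=\min\{y,y^{1/(2\alpha)}\}$. It is increasing and subadditive, and $\tilde\omega(ty)\le t^{1/(2\alpha)}\tilde\omega(y)$ for $0\le t\le1$. Apply it to (19) and sum over $v$:
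$$l\,n^{(d-1)/2}\lesssim\sum_{z\ \rm heavy}\tilde\omega(x_z/H)\Big(\mathbf 1\{rl/2\le z_1\le4rl\}+e^{-cl^2}\Big).\tag{20}$$

Admissible pairs with the same $H$ have distinct values of $l$ and distinct values of $rl$, all powers of two. So for each $z$, the last factor in (20) sums to $O(1)$ over these pairs. Also, since $\frac1{2\alpha}<\frac1\alpha<1$,
$$\sum_{H\in\{1,2,4,\dots\}}H^{1/\alpha}\,\tilde\omega(x/H)\lesssim\omega(x)\qquad(x\ge0).$$
Multiply (20) by $H^{1/\alpha}$, sum over all admissible pairs, and use (16). This yields
$$G_N\gtrsim N^{-1/2}\sum_{(r,l)\ \rm admissible}r^{1-d+d/\alpha}\;l^{1-2/\alpha}.\tag{21}$$

*Case $m\ge3$.* Here $\delta_n\lesssim n^{-1/(3d)}$. For large $N$, every pair with $r_0\le r\le N^{1/(20d)}$ and $l\le r$ is therefore admissible.

- If $m\ge4$, use the pairs with $l=1$. The sum in (21) is $\gtrsim1$, and it is $\gtrsim\log N$ when $\alpha=\alpha_m$.
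- If $m=3$, the terms are $(l/r)^{1-2/\alpha}$. The pairs with $l=r$ contribute $\gtrsim\log N$. When $\alpha=2$, all terms equal $1$ and the sum is $\gtrsim(\log N)^2$.

*Case $m=2$.* Here $\delta_n=\varepsilon_n$, and we use the identities (9).

- If $\alpha>\alpha_2$, let $l$ be the largest power of two below $b'N^{s_*/2}$, and let $r=l^2$. Then $l^2\varepsilon_n=l^{2+4\gamma}N^{-\gamma}\le(b')^{2+4\gamma}$, so the pair is admissible for a small constant $b'$ and large $N$. Its term in (21) equals $l$. Hence $G_N\gtrsim N^{(s_*-1)/2}=N^{-\gamma}$.
- If $\alpha=\alpha_2$, let $n$ range over the powers of $4$ in $[N^{1/4},N^{1/2}]$. Put $r=\sqrt{N/n}$, and let $l$ be the largest power of two with $l^2\varepsilon_n\le1/r_0$. Then $l^2\le n^\gamma\le N^{1/4}\le r$, so the pair is admissible. Its term is $r^{s_*}l^{1-2s_*}\asymp N^{s_*/2}(\log N)^{-s_*}$. There are $\asymp\log N$ such terms, so $G_N\gtrsim N^{-\gamma}(\log N)^{2\gamma}$.

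In every case, $G_N\gtrsim\varepsilon_N$ for all large powers $N$ of $4$. ∎
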